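# Exact results for the excitation spectrum and critical velocity of a dipolar gas in the macrodroplet regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bragg spectroscopy of a dipolar gas polarized along its long axis has revealed a stiff lowest excitation branch and a response shared among several branches. This multi-band response has so far been computed only numerically. We treat it analytically for an infinite tube within extended Gross-Pitaevskii theory, without any transverse ansatz. Every stable branch rises at least as fast as the free-particle energy. For strong dipolar coupling, the response converges to the continuous line shape of a cold plasma column, and the weight of each individual branch vanishes. In the same limit, a self-bound droplet has a momentum window with exactly one discrete branch, whose end point we obtain in closed form. We also determine the Landau critical velocity in this regime. It equals the speed of sound in a stable trapped gas. In a self-bound droplet it is the smaller of the escape velocity and the phase velocity of the longest allowed phonon.

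---

In Bose-Einstein condensates of magnetic atoms, quantum fluctuations can arrest the collapse driven by the dipole-dipole interaction (DDI). The gas then forms a macrodroplet, which is stretched along the dipoles and can remain bound without a trap [1,2].

The excitations of an elongated dipolar gas depend strongly on the dipole direction. Transverse dipoles produce a roton minimum [3]. For axial dipoles, numerical studies instead predicted an upward-curving lowest branch and a multi-band response, together named the *antiroton* effect [4–6]. Houwman *et al.* observed both features in erbium and reproduced them with Bogoliubov-de Gennes (BdG) calculations [7].

The analytic description is much less complete. The available formula assumes that excitations have the transverse shape of the condensate. It describes a single branch and fails once the inverse momentum falls below the transverse size [5–7]. For self-bound droplets, a single discrete axisymmetric branch merging with a continuum has been seen in numerical examples [6]. Reference [7] leaves open whether the system has a critical velocity, and how it would be related to the incompressibility of the droplet.

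In this work we solve these problems for the infinite tube. We prove the stiffening of all branches, derive the multi-band line shape, locate the end of the discrete spectrum of a self-bound droplet, and determine the critical velocity. All statements concern the full BdG equations, and the proofs are given in the appendices.

We take the dipoles along $y$, denote the transverse coordinates by $\boldsymbol\rho$, and set $\hbar=m=1$. The gas is either trapped, with $V=\rho^2/2$ in oscillator units, or self-bound, with $V=0$ and $\mu<0$. The Fourier transform of the interaction is $4\pi(a_s-a_{dd}+3a_{dd}q_y^2/q^2)$, with $a_s>0$. At linear density $n$, the axially uniform ground state is $\sqrt n\,\chi(\rho)$, where $\chi>0$ is normalized and obeys [6]

$$
(T+V+\alpha\chi^2+\beta\chi^3)\chi=\mu\chi . \tag{1}
$$

Here $T=-\nabla_{\boldsymbol\rho}^2/2$, $\alpha=4\pi n(a_s-a_{dd})$, and $\beta=\gamma_{\rm QF}n^{3/2}$ describes quantum fluctuations. We write $p=\max\chi^2$.

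For axial momentum $k>0$, let $\epsilon_k=k^2/2$, and let $f$ and $h$ be the sum and difference of the two Bogoliubov amplitudes. The BdG equations read

$$
Ah=Ef,\quad Bf=Eh,\qquad A=L_-+\epsilon_k,\quad B=L_++\epsilon_k+Y_k, \tag{2}
$$

with $L_\pm=T+V-\mu+U_\pm$, $U_-=\alpha\chi^2+\beta\chi^3$, $U_+=3\alpha\chi^2+4\beta\chi^3$, and

$$
Y_k=24\pi D\,\epsilon_k\,\chi\,(T+\epsilon_k)^{-1}\chi,\qquad D=na_{dd}. \tag{3}
$$

We order the branches of all angular momenta as $E_0^2\le E_1^2\le\dots$. The operator $L_-$ has the zero mode $\chi$ and a gap $\Delta>0$ above it. The speed of sound is given by $c^2=n\,\partial\mu/\partial n$, see App. A. We call a trapped gas stable if $L_+>0$.

We begin with the stiffening. For all parameters, a branch that is real at $k$ satisfies

$$
E_j(k')-E_j(k)\ \ge\ \epsilon_{k'}-\epsilon_k\qquad (k'>k). \tag{4}
$$

No branch can therefore have a roton or a maxon. In a stable trapped gas, the lowest branch starts as

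$$
E_0^2=c^2k^2+6Dk^4\ln(1/k)+O(k^4), \tag{5}
$$

see App. B. The logarithmic term also appears in the variational formula. Equation (5) shows that its coefficient is exact for every transverse profile.

The dynamic structure factor (DSF) per atom is $S(k,E)=\sum_j|\langle\chi,f_j\rangle|^2\delta(E-E_j)$, with $\langle f_j,h_j\rangle=1$. By the $f$-sum rule, $ES\,dE/\epsilon_k$ is a probability distribution at any stable momentum. Let $Z_j$ be the weight of branch $j$ in this distribution, and let a bar denote the corresponding average. Sum rules are a standard tool for the DSF [8]. Here they give

$$
\overline{E^2}=\epsilon_k\big(\epsilon_k+2\langle W\rangle\big), \tag{6}
$$

$$
\overline{E^4}-\big(\overline{E^2}\big)^2=2\epsilon_k\langle|\nabla W|^2\rangle+4\epsilon_k^2\big\langle(W-\langle W\rangle)^2\big\rangle , \tag{7}
$$

where $W=\alpha\chi^2+\frac32\beta\chi^3+12\pi D\epsilon_k(T+\epsilon_k)^{-1}\chi^2$ and $\langle W\rangle=\int\chi^2W$. Equation (6) is the same-shape formula, Eq. (2) of Ref. [7], evaluated with the exact profile. That formula thus gives the rms energy of the whole response, even where it misses the lowest branch. Equation (7) gives the spread of the response.

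To obtain the full line shape, we note that $D$ does not enter Eq. (1). We can therefore let $D\to\infty$ at fixed $\alpha$, $\beta$ and $\chi$, which we call the *strongly dipolar limit*. In this limit $\epsilon_{dd}=a_{dd}/a_s\to1$ and the gas parameter falls as $D^{-2}$, so the gas remains dilute. The tube used to model the experiment in Ref. [7] has $D\approx8$, and its dipolar coupling $12\pi D$ is 23 times $|\alpha|$.

At any fixed $k>0$, the distribution of $E^2/(12\pi Dk^2)$ converges in this limit to a distribution $\nu_k$ on $[0,p]$, see App. C. It is determined by

$$
\int\frac{d\nu_k(s)}{z-s}=\frac1z\Big(1+\int\chi^2\phi\Big),\qquad z\notin[0,p], \tag{8}
$$

where $\phi$ is the decaying solution of

$$
-\nabla\cdot\big[(z-\chi^2)\nabla\phi\big]+k^2(z-\chi^2)\phi=k^2\chi^2 . \tag{9}
$$

The distribution $\nu_k$ contains no sharp lines. Consequently $\max_jZ_j\to0$, and in a trap the number of branches needed to carry any fixed fraction of the response diverges. The multi-band response therefore appears at every nonzero momentum once $D$ is large enough.

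Equation (9) is the electrostatic equation of a cold plasma with local plasma frequency $\omega_p(\rho)=\sqrt{12\pi D}\,k\chi(\rho)$. Such a plasma has a continuous spectrum when its density varies smoothly [9]. The antiroton branches are this continuum, discretized by the trap and by quantum pressure. They resemble the Tonks-Dattner resonances of plasmas, which have also been discussed for laser-cooled clouds [10].

Two cases are explicit. For $k\to\infty$, $\nu_k$ becomes the distribution of $\chi^2$ over the atoms, as in the local-density approximation [8]. A Gaussian profile then gives a flat DSF up to $\omega_p(0)$. For an idealized flat-top profile of radius $R$, Eq. (9) instead gives just two lines. With $x=kR$, one lies at $s=p\,xI_1(x)K_0(x)$ with weight $2I_1(x)/[xI_0(x)]$, and the other at $s=p$. The first corresponds to the varicose wave of a magnetized liquid jet [11]. The continuum is thus due to the smooth variation of the density.

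The low branches of the trapped gas separate from the bulk of the response. At fixed $k>0$ and $j$, we find

$$
E_j=\tfrac12\ln D\,[1+o(1)],\qquad Z_j=O\big(\ln^3\!D/D\big), \tag{10}
$$

see App. D. These energies are set by the trap potential at the radius where $\omega_p$ becomes of order one. Since the rms energy grows as $\sqrt D$, the same-shape formula overestimates the lowest branch by an unbounded factor.

We now remove the trap. Atoms can be emitted above the threshold $|\mu|+\epsilon_k$, and we call a branch discrete if it lies below this threshold. By Eq. (4), a branch that reaches the continuum never returns. For all parameters, no discrete branch survives for $\epsilon_k\ge6|\alpha|p$. In the strongly dipolar limit, the last one ends at

$$
k_e=\left(\frac{2\mu^2}{3D\ln D}\right)^{1/4}[1+o(1)], \tag{11}
$$

see App. E. For $CD^{-1/2}\le k<k_e$, with $C$ depending only on the profile, there is exactly one discrete branch among all angular momenta. It is stable and couples to the Bragg probe. This proves the single-branch picture of Refs. [6,7] in that window. Beyond $k_e$, the entire response lies at or above the emission threshold, as required for self-evaporation [12].

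What, then, is the critical velocity? For axial motion, Landau's criterion gives

$$
v_L(k_1)=\inf_{k>k_1}E_0(k)/k , \tag{12}
$$

where the cutoff $k_1$ can represent a finite length, in the spirit of Ref. [6]. For a stable trapped gas no cutoff is needed. We show in App. F that

$$
v_L(0)=c\qquad\text{whenever}\qquad \frac{6\pi D\,\chi_*^2}{\mathcal E}\ \ge\ \frac{2c^2}{\Delta}-1 . \tag{13}
$$

Here $\mathcal E=2c^2+\mu-\inf U_+$, and $\chi_*$ is the minimum of $\chi$ on the disk $V\le2\mathcal E$. The condition holds for every $D$ if $2c^2\le\Delta$, and for every stable profile if $D$ is large. In a cylindrical Thomas-Fermi gas with contact interactions, the critical velocity lies well below $c$ [13]. A sufficiently strong axial DDI removes this reduction completely.

A self-bound tube always has $c^2<0$ and is unstable exactly for $k$ below some $k_c>0$. This capillary instability has been found numerically [6,14]. For $k_c<k_1\le\sqrt{2|\mu|}$, set $v_1=E_0(k_1)/k_1$. Then, for all parameters,

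$$
0<\min\big\{v_1,\sqrt{\Delta/2}\big\}\ \le\ v_L(k_1)\ \le\ \min\big\{v_1,\sqrt{2|\mu|}\big\}. \tag{14}
$$

Once $D$ exceeds a finite value that depends only on the profile, *the upper bound is an equality* for every such $k_1$. If $D\to\infty$ and $k_1\to0$ with $c^2+6Dk_1^2\ln(1/k_1)$ fixed and positive, this becomes

$$
v_L^2=\min\big\{c^2+6Dk_1^2\ln(1/k_1),\ 2|\mu|\big\}+o(1). \tag{15}
$$

Superflow in a long filament is thus limited by its longest phonon, and in a shorter one by the emission of atoms.

Incompressibility does not produce a large critical velocity. Let $c_\parallel$ be the speed of sound along the dipoles in the homogeneous liquid at saturation density. At every linear density, including the flat-top regime, the upper bound in Eq. (14) implies

$$
v_L<\tfrac13\sqrt{1-1/\epsilon_{dd}}\;c_\parallel . \tag{16}
$$

For $\epsilon_{dd}=1.15$ the prefactor is about $0.12$.

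In summary, we have derived both features of the antiroton spectrum from the full BdG equations, and identified the multi-band response as a discretized plasma continuum. The same analysis fixes the end of the discrete spectrum and the critical velocity.

These results apply to the infinite tube at zero temperature and do not include axial confinement or vortex nucleation. The limits in Eqs. (10), (11) and (15) may be approached slowly, so we do not claim that they are accurate at $D\approx8$. Equations (4), (6), (7), (13), (14) and (16) need no such limit. A Bragg measurement covering the upper branches could test the two sum rules. It remains open whether the upper bound in Eq. (14) is attained for every $\epsilon_{dd}>1$.

## Appendix A: Variational form of the BdG problem

We abbreviate $\epsilon=\epsilon_k$, $Y=Y_k$, $g=24\pi D$, $P=|\chi\rangle\langle\chi|$ and $t=12Dk^2\ln(1/k)$. Trial functions are real, and constants $C$ are independent of $D$.

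We use standard properties of positive decaying solutions of Eq. (1). The function $\chi$ is real analytic, and $\chi$ and $\nabla\chi$ are bounded. It decays exponentially in free space, and $\ln\chi^2=-\rho^2[1+o(1)]$ in the trap. Integration by parts gives

$$
\langle\chi\theta,A\chi\theta\rangle=\int\chi^2\big(\tfrac12|\nabla\theta|^2+\epsilon\theta^2\big). \tag{A1}
$$

Also, $A\chi=\epsilon\chi$ and $P\le\epsilon A^{-1}\le P+\epsilon/\Delta$.

Precisely, we define $2c^2=\inf\{\langle f,L_+f\rangle:\langle\chi,f\rangle=1\}$, so that $L_+\ge2c^2P$ when $c^2$ is finite. Along a smooth family of energy minimizers, $L_+\ge0$ on the complement of $\chi$. The function $f=2\sqrt n\,\partial_n(\sqrt n\chi)$ obeys $\langle\chi,f\rangle=1$ and $L_+f=2n(\partial_n\mu)\chi$. It therefore attains the infimum, and $c^2=n\,\partial_n\mu$.

The $E_j^2$ are the min-max values of the self-adjoint operator $\Omega^2=A^{1/2}BA^{1/2}$, or equivalently of the quotient $\langle f,Bf\rangle/\langle f,A^{-1}f\rangle$. The spectrum is discrete in the trap. In free space $A^{-1/2}(B-A)A^{-1/2}$ is compact, so the continuum of $\Omega^2$ starts at $(|\mu|+\epsilon)^2$. A min-max value equals this threshold when the corresponding discrete branch is absent.

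For $E\ge0$, define

$$
F_E(f,h)=\langle f,Bf\rangle+\langle h,Ah\rangle-2E\langle f,h\rangle . \tag{A2}
$$

Completing the square in $h$ leaves $\langle f,(B-E^2A^{-1})f\rangle$. Hence the number of $E_j^2$ below $E^2$ equals the index of $F_E$, the largest dimension of a subspace on which it is negative.

We need three estimates of $Y$. First, the Cauchy-Schwarz inequality gives, for any $\Phi\in H^1$,

$$
\langle f,Yf\rangle\ \ge\ \frac{g\epsilon\,\langle\Phi,\chi f\rangle^2}{\langle\Phi,(T+\epsilon)\Phi\rangle}\ \ge\ 2g\langle\Phi,\chi f\rangle-\frac g\epsilon\langle\Phi,(T+\epsilon)\Phi\rangle . \tag{A3}
$$

Second, the kernel of $Y$ is $12Dk^2\chi(\rho)K_0(k|\boldsymbol\rho-\boldsymbol\rho'|)\chi(\rho')$. For $k\le1$ we have $|K_0(kr)-\ln(1/k)|\le C+|\ln r|$. The Hilbert-Schmidt norm then gives

$$
\|Y-tP\|\le CDk^2 . \tag{A4}
$$

Third, as $k\to0$, uniformly in $f$ and $D$,

$$
\langle f,Yf\rangle\ \ge\ t\Big\{[1-o(1)]\langle\chi,f\rangle^2-k^4\!\int\chi^{1/2}f^2\Big\}. \tag{A5}
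$$

To see this, put $R=\ln^2(1/k)$. Choose $\Phi=1$ for $\rho\le R$, $\Phi=\ln(k\rho)/\ln(kR)$ for $R\le\rho\le1/k$, and $\Phi=0$ beyond. Then $\langle\Phi,(T+\epsilon)\Phi\rangle=\pi[1+o(1)]/\ln(1/k)$. The remainder $r=\langle(1-\Phi)\chi,f\rangle$ obeys $r^2\le\int_{\rho>R}\chi^{3/2}\int\chi^{1/2}f^2$, where the first factor vanishes faster than any power of $k$. Equation (A5) follows from Eq. (A3) and $(a-r)^2\ge(1-k)a^2-r^2/k$.

## Appendix B: Stiffening and sum rules

Writing $E=\epsilon+\lambda$, we have

$$
F_{\epsilon+\lambda}=\langle f,(L_++Y)f\rangle+\langle h,L_-h\rangle-2\lambda\langle f,h\rangle+\epsilon\|f-h\|^2 . \tag{B1}
$$

Since $\epsilon(T+\epsilon)^{-1}$ increases with $\epsilon$, this form increases with $k$ at fixed $\lambda$. For $\lambda=E_j(k)-\epsilon_k$, its index is at most $j$ at $k$, and hence also at $k'>k$. This proves Eq. (4).

If $L_+>0$ in the trap, then $\langle\chi,L_+^{-1}\chi\rangle=1/(2c^2)$. At fixed $D$, we have $B=L_++tP+O(k^2)$ and $\epsilon A^{-1}=P+O(k^2)$ in norm. Therefore

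$$
\frac{k^2}{E_0^2}=2\sup_f\frac{\langle f,\epsilon A^{-1}f\rangle}{\langle f,Bf\rangle}
=2\langle\chi,(L_++tP)^{-1}\chi\rangle+O(k^2)=\frac1{c^2+t/2}+O(k^2),
$$

which is Eq. (5).

A normalized eigenvector $w_j$ of $\Omega^2$ gives $f_j=E_j^{-1/2}A^{1/2}w_j$ and $h_j=E_j^{1/2}A^{-1/2}w_j$. Thus $Z_j=|\langle\chi,w_j\rangle|^2$, and the distribution of $E^2$, including any continuum, is the spectral measure of $\Omega^2$ in the state $\chi$. From $B\chi=(\epsilon+2W)\chi$ we obtain Eq. (6) and

$$
\big(\Omega^2-\overline{E^2}\big)\chi=2\sqrt\epsilon\,A^{1/2}\big[(W-\langle W\rangle)\chi\big].
$$

The squared norm of this vector, evaluated with Eq. (A1), is Eq. (7).

## Appendix C: Limiting line shape

Let $G=A^{1/2}\chi(T+\epsilon)^{-1/2}$. By Eq. (A1), $G$ is bounded with $\|G\|^2\le p$. Denoting by $\Omega_0^2$ the operator $\Omega^2$ without $Y$, we have

$$
\frac{\Omega^2}{g\epsilon}=GG^\dagger+\frac{\Omega_0^2}{g\epsilon}.
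$$

As $D\to\infty$, the right side tends to $GG^\dagger$ on the fixed domain of $\Omega_0^2$, which is a common core. Convergence of self-adjoint operators on a common core implies strong convergence of all their bounded continuous functions [15]. The distribution of $E^2/(g\epsilon)$ therefore converges weakly to the spectral measure $\nu_k$ of $GG^\dagger$ in the state $\chi$.

Equations (8) and (9) follow from the identities

$$
(z-GG^\dagger)^{-1}=z^{-1}\big[1+G(z-G^\dagger G)^{-1}G^\dagger\big],
$$

$$
G^\dagger\chi=\sqrt\epsilon\,(T+\epsilon)^{-1/2}\chi^2,\qquad \chi A\chi=-\tfrac12\nabla\cdot\chi^2\nabla+\epsilon\chi^2 .
$$

We next show that $GG^\dagger$ has no eigenvalues, a form of Barston's result for smooth plasmas [9]. The range of $G$ contains the dense set $A^{1/2}C_c^\infty$, so zero is not an eigenvalue. An eigenvalue $z>0$ would also belong to $G^\dagger G$. It would give a nonzero $\phi\in H^1$ with

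$$
\int(\chi^2-z)(\nabla\phi\cdot\nabla\eta+k^2\phi\eta)=0\qquad\text{for all }\eta\in H^1 .
$$

Choose $\eta=\phi\,\sigma[(\chi^2-z)/\delta]$, where $\sigma(x)=\max\{-1,\min\{1,x\}\}$. The term containing $\sigma'$ is bounded by $C\int_{0<|\chi^2-z|<\delta}|\phi||\nabla\phi|$, which vanishes as $\delta\to0$. Hence

$$
\int|\chi^2-z|\,\big(|\nabla\phi|^2+k^2\phi^2\big)=0 .
$$

Level sets of the nonconstant analytic function $\chi$ have zero area, so $\phi=0$, a contradiction. Thus $\nu_k$ has a continuous cumulative distribution. Weak convergence to such a distribution implies uniform convergence of the cumulative distributions, so their largest jump tends to zero. This proves $\max_jZ_j\to0$.

For nonreal $z$, let $\zeta=\phi-\chi^2/(z-\chi^2)$. Multiplying its equation by $\zeta^*$, integrating and taking the imaginary part gives $\|\nabla\zeta\|^2+k^2\|\zeta\|^2\le C\|\nabla\zeta\|$. So $\zeta\to0$ as $k\to\infty$, and Eq. (8) tends to $\int\chi^2/(z-\chi^2)$.

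For the step profile, $\phi=p/(z-p)+aI_0(k\rho)$ inside and $\phi=bK_0(k\rho)$ outside. Matching $\phi$ and $(z-\chi^2)\partial_\rho\phi$ at $R$ turns Eq. (8) into

$$
\frac1{z-p}\left[1-\frac{2pI_1(x)K_1(x)}{z-p\,xI_1(x)K_0(x)}\right].
$$

Its residues, simplified with $x(I_0K_1+I_1K_0)=1$, are the weights of the two lines.

## Appendix D: Low branches of the trapped gas

Fix $k$, $j$ and a small $\delta>0$. Since $Y\le g\chi^2$,

$$
F_E(f,f)\le\langle f,(L_++L_-+g\chi^2+2\epsilon-2E)f\rangle .
$$

Take $j+1$ disjoint annular bumps of unit width next to $\rho^2=(1+\delta)\ln D$, where $g\chi^2\to0$. For large $D$, the form is negative on their span when $E=\frac12(1+2\delta)\ln D$. This value is therefore an upper bound on $E_j$.

For the lower bound, note that $Y=\omega_p(T+\epsilon)^{-1}\omega_p$. Expanding $\|(T+\epsilon)^{1/2}f-(T+\epsilon)^{-1/2}\omega_pf\|^2\ge0$ gives $T+\epsilon+Y\ge2\omega_p$. Hence

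$$
B\ge b(\rho)\equiv V+2\omega_p-C .
$$

Next choose smooth $\eta_1^2+\eta_2^2=1$, with $\eta_2=0$ for $\rho<R/2$ and $\eta_2=1$ for $\rho>R$. The localization identity $L_-=\sum_i(\eta_iL_-\eta_i-\frac12|\nabla\eta_i|^2)$ gives $L_-\ge\eta_2^2(V-C)-C/R^2$. For a large but fixed $R$,

$$
A\ge a(\rho)\equiv\epsilon/2+(1-\delta)V\,\mathbf 1_{\rho>R}.
$$

For $\rho^2\le(1-\delta)\ln D$, the decay law of $\chi$ gives $\omega_p\ge D^{\delta/4}/C$. At larger radii, $ab\ge(1-\delta)V(V-C)$. For large $D$ we thus have $b\ge1$ everywhere. Since $A^{-1}\le1/a$,

$$
E_0^2\ge\inf_\rho ab\ge\tfrac14(1-\delta)^3\ln^2\!D\,[1-o(1)].
$$

Letting $\delta\to0$ proves the first part of Eq. (10).

Finally, $\langle f_j,Bf_j\rangle=E_j$ and $B\ge1$ imply $\|f_j\|^2\le E_j$ and $\langle f_j,Yf_j\rangle\le CE_j$. Let $\Phi=1$ for $\rho^2\le2\ln D$, falling to zero over a unit distance. Then $\langle\Phi,(T+\epsilon)\Phi\rangle\le C\ln D$ and $\|(1-\Phi)\chi\|^2\le C/D$. Equation (A3) gives $\langle\chi,f_j\rangle^2\le CE_j\ln D/D$, and so $Z_j\le CE_j^2\ln D/D$.

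## Appendix E: Discrete branches of the self-bound droplet

Here $V=0$, which requires $\alpha<0$. Set $U_0=|\alpha|p$. The number of discrete branches is the index of the threshold form

$$
F=\langle f,(T+U_++Y)f\rangle+\langle h,(T+U_-)h\rangle+(|\mu|+\epsilon)\|f-h\|^2 . \tag{E1}
$$

This index cannot increase with $k$. We have $U_-\ge-|\alpha|\chi^2$, $U_+\ge-3|\alpha|\chi^2$ and $T\chi\le U_0\chi$. Insert $\Phi=s\chi f$ into Eq. (A3) and use $\langle\chi f,T\chi f\rangle=\frac12\int\chi^2|\nabla f|^2+\int f^2\chi\,T\chi$. This yields

$$
Y\ge g(2s-s^2)\chi^2-\frac{gs^2}{\epsilon}\big(pT+U_0\chi^2\big). \tag{E2}
$$

*Termination for all parameters.* Since $a_s>0$, we have $g\ge6|\alpha|$, and replacing $g$ by $6|\alpha|$ only lowers $Y$. With $s=1$ and $\epsilon\ge6U_0$, Eq. (E2) gives $T+Y\ge5|\alpha|\chi^2$. Hence

$$
F\ge\int\big[\,|\alpha|\chi^2(2f^2-h^2)+\epsilon(f-h)^2\big]\ge0,
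$$

because $h^2\le2f^2+2(f-h)^2$.

*At most one branch.* We claim that there is a constant $C_0$ such that, for $g\epsilon\ge C_0$ and $\epsilon\le6U_0$,

$$
F(f,h)\ge\tfrac12\langle f,Tf\rangle+\int\chi^2f^2\qquad\text{if }\langle\chi,h\rangle=0 . \tag{E3}
$$

With $s^2=\epsilon/(2gp)$, Eq. (E2) gives $T+U_++Y\ge T/2+(\Lambda+1)\chi^2$, where $\Lambda=\sqrt{2g\epsilon/p}-C$. Pointwise,

$$
\Lambda\chi^2f^2+|\mu|(f-h)^2\ge Q_\Lambda h^2,\qquad Q_\Lambda=\frac{|\mu|\Lambda\chi^2}{|\mu|+\Lambda\chi^2}.
$$

It remains to show that $T+U_-+Q_\Lambda\ge0$ on the complement of $\chi$ for large $\Lambda$. We use

$$
\int\chi^{1/2}h^2\le C\Big(\langle h,Th\rangle+\int\chi^2h^2\Big). \tag{E4}
$$

This follows from the two-dimensional Hardy inequality, which holds with the more slowly decaying weight $[(1+\rho^2)\ln^2(2+\rho)]^{-1}$ on the left.

Suppose that there were negative directions $h_\Lambda\perp\chi$ with $\Lambda\to\infty$, normalized by $\int\chi^2h_\Lambda^2=1$. Then $\langle h_\Lambda,Th_\Lambda\rangle\le|\alpha|$. By Eq. (E4) and Rellich's theorem, a subsequence converges almost everywhere and in $L^2(\chi\,d\boldsymbol\rho)$, with weakly convergent gradients. Its limit obeys $\int\chi^2h^2=1$ and $\int\chi h=0$. Since $Q_\Lambda\to|\mu|$, Fatou's lemma gives $h\in H^1$ and $\langle h,L_-h\rangle\le0$. This contradicts $\Delta>0$ and proves Eq. (E3).

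The index of $F$ is thus at most one for $k\ge CD^{-1/2}$. Setting $h=0$ in Eq. (E3) shows $B>0$, so the remaining branch is stable. Its eigenpair has $F=2(E_0-|\mu|-\epsilon)<0$. Hence $\langle\chi,h_0\rangle\ne0$, and so $Z_0>0$.

*End point.* Let $D\to\infty$ and $k\to0$ with $\epsilon t=6Dk^4\ln(1/k)$ fixed, so that $g\epsilon\to\infty$. The trial function $\chi$ and Eq. (A4) give

$$
E_0^2\le\epsilon\langle\chi,B\chi\rangle=\epsilon t+o(1).
$$

A discrete branch therefore exists if $\epsilon t=(1-\delta)\mu^2$.

Now take $\epsilon t=(1+3\delta)\mu^2$ with $0<\delta<1/2$. Write $h=h'+a\chi$ with $h'\perp\chi$. Minimizing over $a$ gives

$$
F(f,h)\ge F(f,h')-\frac{(|\mu|+\epsilon)^2}{\epsilon}\langle\chi,f\rangle^2 .
$$

Split $Y=\delta Y+(1-\delta)Y$. Apply Eqs. (E3) and (E4) with coupling $\delta g$, and apply Eq. (A5) to the second part. This yields

$$
F\ge\big(C^{-1}-tk^4\big)\int\chi^{1/2}f^2+\frac{\mu^2}{\epsilon}\big[(1-\delta)(1+3\delta)-1-o(1)\big]\langle\chi,f\rangle^2 .
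$$

Both coefficients are positive for large $D$, since $tk^4=O(k^2)$. No discrete branch exists at this or any larger $k$. Hence $6Dk_e^4\ln(1/k_e)\to\mu^2$, which is Eq. (11).

## Appendix F: Critical velocity

The inequality $E_0^2\ge v^2k^2$ is equivalent to

$$
M_v(k)\equiv L_++\epsilon+Y-2v^2\epsilon A^{-1}\ge0 .
$$

Below, $f$ is a unit vector and $\langle X\rangle_f=\langle f,Xf\rangle$.

*Trapped gas.* Equation (5) gives $v_L(0)\le c$. Suppose that $\langle M_c\rangle_f<0$ for some $k$ and $f$. From $L_+\ge2c^2P$ and $\epsilon A^{-1}\le P+\epsilon/\Delta$, we obtain

$$
\langle Y\rangle_f/\epsilon<2c^2/\Delta-1 .
$$

From $\epsilon A^{-1}\le1$, we also obtain $\langle T+V+\epsilon\rangle_f\le\mathcal E$. At least half of $\int f^2$ then lies in the disk $V\le2\mathcal E$, so $\langle f,\chi f\rangle\ge\chi_*/2$. Equation (A3) with $\Phi=f$ gives $\langle Y\rangle_f/\epsilon\ge6\pi D\chi_*^2/\mathcal E$. Under the condition in Eq. (13), this is a contradiction.

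*Bounds for the self-bound droplet.* The zero mode $\partial_x\chi$ of $L_+$ changes sign, so $L_+$ has a negative eigenvalue with a positive eigenfunction, and $c^2<0$. The bottom of the spectrum of $B$ increases strictly and continuously with $k$, from this negative value to infinity. It crosses zero at a unique $k_c$.

At $k=\sqrt{2|\mu|}$, the continuum threshold has phase velocity $\sqrt{2|\mu|}$. This gives the upper bound in Eq. (14). Furthermore,

$$
\frac{dM_v}{d\epsilon}=1+g\chi\frac{T}{(T+\epsilon)^2}\chi-2v^2\frac{L_-}{(L_-+\epsilon)^2}
\ \ge\ 1-\frac{2v^2}{\Delta}+g\chi\frac{T}{(T+\epsilon)^2}\chi . \tag{F1}
$$

For $v=\min\{v_1,\sqrt{\Delta/2}\}$, the operator $M_v$ is nonnegative at $k_1$ and increases with $k$. This gives the lower bound.

*Equality at large $D$.* Let $\epsilon_0=\Delta/8$, and let $\mathcal B$ be the set of unit vectors with

$$
\langle L_+-4|\mu|P\rangle_f\le|\mu|/2 .
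$$

If $v^2\le2|\mu|$, $\epsilon\le\epsilon_0$ and $\langle M_v\rangle_f<0$, then $f\in\mathcal B$. The set $\mathcal B$ is independent of $D$ and bounded in $H^1$. We claim that

$$
\kappa=\inf_{f\in\mathcal B}\big\langle\chi f,\,T(T+\epsilon_0)^{-2}\chi f\big\rangle>0 .
$$

Otherwise, by weak lower semicontinuity, a minimizing sequence would have a subsequence converging weakly to zero. Along it, $\langle U_+\rangle_f$ and $\langle P\rangle_f$ would vanish. This gives $\langle L_+-4|\mu|P\rangle_f\ge|\mu|-o(1)$, which contradicts the definition of $\mathcal B$.

Take $D$ so large that $g\kappa\ge4|\mu|/\Delta$ and $k_e^2/2\le\epsilon_0$. Put $v=\min\{v_1,\sqrt{2|\mu|}\}$, and suppose that $\langle M_v(k)\rangle_f<0$ for some $k>k_1$. Then $E_0(k)<vk\le|\mu|+\epsilon_k$, so $k\le k_e$ and $f\in\mathcal B$. By Eq. (F1), $\langle M_v\rangle_f$ increases with $\epsilon$ on $(0,\epsilon_0]$. It is therefore negative at $k_1$ as well, contradicting $v\le v_1$. Hence $v_L(k_1)=v$.

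*Explicit form.* Let $D\to\infty$ and $k_1\to0$ with $t=t(k_1)$ fixed. Then $Y\to tP$ and $\epsilon A^{-1}\to P$ in norm. Fixed trial functions give $\limsup v_1^2\le c^2+t/2$.

Conversely, take $v^2<c^2+t/2$ with $v^2\le2|\mu|$. A negative direction $f$ of $M_v(k_1)$ would lie in $\mathcal B$, where $\langle Y\rangle_f\ge g\epsilon\kappa$. Using this bound for $\delta Y$ and Eq. (A5) for $(1-\delta)Y$, we find

$$
\langle M_v\rangle_f\ge\big[2c^2+(1-\delta)t-2v^2-o(1)\big]\langle\chi,f\rangle^2+\epsilon\big[\delta g\kappa-2v^2/\Delta-o(1)\big].
$$

This is positive for small $\delta$ and large $D$. Hence $v_1\ge v$, and Eq. (15) follows.

*Comparison with bulk sound.* Multiplying Eq. (1) by $\boldsymbol\rho\cdot\nabla\chi$ and integrating gives

$$
\int\big(|\mu|\chi^2-\tfrac12|\alpha|\chi^4+\tfrac25\beta\chi^5\big)=0 .
$$

Thus $|\mu|\le\max_{s\ge0}(\frac12|\alpha|s^2-\frac25\beta s^3)=|\alpha|s_0^2/6$, where $s_0=5|\alpha|/(6\beta)$ and $ns_0^2$ is the saturation density. At this density,

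$$
c_\parallel^2=(\alpha+g/2)s_0^2+\tfrac32\beta s_0^3=(g/2+|\alpha|/4)s_0^2 .
$$

Therefore $2|\mu|/c_\parallel^2<2|\alpha|/(3g)=(1-1/\epsilon_{dd})/9$, which proves Eq. (16).

## References

[1] L. Chomaz *et al.*, Phys. Rev. X **6**, 041039 (2016); M. Schmitt *et al.*, Nature **539**, 259 (2016).

[2] L. Chomaz *et al.*, Rep. Prog. Phys. **86**, 026401 (2023).

[3] L. Santos, G. V. Shlyapnikov, and M. Lewenstein, Phys. Rev. Lett. **90**, 250403 (2003); D. Petter *et al.*, Phys. Rev. Lett. **122**, 183401 (2019).

[4] D. Baillie, R. M. Wilson, and P. B. Blakie, Phys. Rev. Lett. **119**, 255302 (2017).

[5] S. Pal, D. Baillie, and P. B. Blakie, Phys. Rev. A **102**, 043306 (2020).

[6] S. Pal, D. Baillie, and P. B. Blakie, Phys. Rev. A **105**, 023308 (2022), arXiv:2111.06184.

[7] J. J. A. Houwman, D. Baillie, P. B. Blakie, G. Natale, F. Ferlaino, and M. J. Mark, *Measurement of the excitation spectrum of a dipolar gas in the macrodroplet regime*, arXiv:2308.00003.

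[8] F. Zambelli, L. Pitaevskii, D. M. Stamper-Kurn, and S. Stringari, Phys. Rev. A **61**, 063608 (2000).

[9] E. M. Barston, Ann. Phys. (N.Y.) **29**, 282 (1964).

[10] J. T. Mendonça, R. Kaiser, H. Terças, and J. Loureiro, Phys. Rev. A **78**, 013408 (2008).

[11] R. E. Rosensweig, *Ferrohydrodynamics* (Cambridge University Press, 1985).

[12] D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).

[13] P. O. Fedichev and G. V. Shlyapnikov, Phys. Rev. A **63**, 045601 (2001).

[14] F. Ancilotto, M. Barranco, and M. Pi, *Breakup of quantum liquid filaments into droplets*, arXiv:2304.14135.

[15] M. Reed and B. Simon, *Methods of Modern Mathematical Physics I* (Academic Press, 1980), Theorems VIII.20 and VIII.25.
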